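# Capillary waves correct the Wulff shape and the free energy of a crystal nucleus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anisotropy of a solid–liquid interface can be extracted from the average shape of a nucleus if that shape is assumed to be the Wulff shape. Here we test this assumption within capillary-wave theory, working to first order in $k_BT$ and to all orders in the anisotropy. We find that fluctuations add a pressure $k_BT\,\mathcal K\ln(R/a)/\pi R^3$ to Herring's equation, where $R$ is the radius, $a$ is a molecular length and $\mathcal K$ is the affine Gaussian curvature of the Wulff shape. This term distorts every smooth Wulff shape except the ellipsoids, and it leads to a corrected reverse Wulff construction. We also obtain the logarithmic term $-b\,k_BT\ln(R/a)$ in the nucleation free energy. The known isotropic value $b=7/3$ is the largest possible, and smooth cubic crystals realize every smaller value.

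## I. Introduction

The orientation dependence of the solid–liquid interfacial free energy influences both the barrier to nucleation and the morphology of the growing crystal. It is often only a few per cent, which makes it hard to determine. It is usually computed from the fluctuations of planar interfaces [1], a method that is still being refined [2]. The planar values are then carried over to finite nuclei through the Wulff construction [3].

Cheng, Ceriotti and Tribello [4] took the opposite route. They averaged the shape of a simulated Lennard-Jones nucleus and inverted the Wulff construction, using a spherical harmonic formula that is accurate to second order in the anisotropy. The result agreed with planar calculations, and they concluded that classical nucleation theory (CNT) predicts the shape. The Wulff shape, however, minimizes a free energy, whereas a simulation averages over rough configurations. Because the free energy is not quadratic, the minimum and the average need not coincide.

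For isotropic droplets the effects of roughness are well understood. It shifts the mean radius [5] and produces a factor $R^{7/3}$ in the droplet contribution to the free energy [6,7]. Prestipino, Laio and Tosatti [8] used the corresponding logarithm to improve fits of nucleation barriers. They also modelled strong anisotropy by restricting the nucleus to shapes with a few parameters, such as cuboids. They found a logarithm of the opposite sign and proposed its coefficient as a fingerprint of the shape [9]. Anisotropic droplets were considered earlier by Zia and Wallace [10]. To our knowledge, the logarithmic corrections to the shape and the barrier have not been given for a general smooth anisotropy in three dimensions.

In this paper we derive both corrections. They are determined by two curvatures of the Wulff shape that are familiar from affine differential geometry [11,12]. The calculation uses the geometric description of the fluctuation operator due to Hilbert and to Kolesnikov and Milman [13,14].

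Section II defines the model and states the two main formulae. Section III discusses how they depend on the dividing surface and expands them in spherical harmonics. Section IV applies them to the published Lennard-Jones data and to strongly anisotropic crystals. The derivations are given in the appendices.

## II. Theory

### A. The Wulff shape and its affine curvatures

We write the free energy per unit area of a planar interface with normal $\mathbf n$ as $\gamma_0h(\mathbf n)$. Let $\nabla_0$, $\Delta_0$ and $d\omega$ be the covariant derivative, Laplacian and area element of the unit sphere, and define

$$A[f]=\nabla_0\nabla_0 f+fI,\qquad A=A[h],\qquad D=\det A. \tag{1}$$

The $2\times2$ tensor $\gamma_0A$ is the interfacial stiffness. We assume that $h$ is smooth, positive and even, and that $A$ is positive definite. The crystal thus has no facets or edges, but its anisotropy need not be small.

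The Wulff shape $W$ has the boundary $\mathbf X(\mathbf n)=h\mathbf n+\nabla_0h$, and we denote its radial function by $r_W$. We choose $\gamma_0$ so that $W$ has volume $4\pi/3$. In CNT a nucleus of volume $V=4\pi R^3/3$ is then $RW$, and its surface free energy is $4\pi\gamma_0R^2$.

With $q=D^{-1/4}$, we also define

$$\mathcal K=\frac{\det A[q]}{D},\qquad \mathcal H=\tfrac12\operatorname{tr}\!\big(A^{-1}A[q]\big),\qquad d\Omega=D^{3/4}d\omega. \tag{2}$$

These are the affine Gaussian curvature, affine mean curvature and affine area element of $W$. For a sphere, $\mathcal K=\mathcal H=1$. Finally, we use the shorthands

$$w=h/q,\qquad \tau=\ln w,\qquad |\nabla\tau|^2=h\,\nabla_0\tau\cdot A^{-1}\nabla_0\tau. \tag{3}$$

### B. Free energy of a fluctuating nucleus

We describe an instantaneous nucleus by its volume per unit solid angle, $v(\boldsymbol\omega)=r(\boldsymbol\omega)^3/3$. Its size and position are fixed by four linear constraints,

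$$\int v\,d\omega=V,\qquad \int v\,\boldsymbol\omega\,d\omega=0. \tag{4}$$

The vector condition places the origin at the point whose mean distance from the solid is smallest.

A shape has Boltzmann weight $e^{-F/k_BT}$, where $F=\gamma_0\int h\,dS$. Shapes are counted with the measure induced by the local norm $\int m(\mathbf n)\zeta^2dS$ on normal displacements $\zeta$. The function $m$ is smooth, positive and even but otherwise arbitrary, so the molecular cutoff may depend on orientation.

Let $\lambda_0\le\lambda_1\le\dots$ be the eigenvalues, in this norm, of the Hessian of $F/\gamma_0$ with respect to $v$. To first order in $k_BT$, the mean $\langle v\rangle$ minimizes the usual one-loop free energy [15],

$$\Gamma[v]=F[v]+\frac{k_BT}{2}\sum_{j\ge4}\chi\big(a^2\lambda_j[v]\big)+k_BT\,\Xi[v],\qquad \chi(x)=-\int_1^\infty e^{-tx}\frac{dt}{t}. \tag{5}$$

The minimum of $\Gamma$ is the surface free energy at fixed $V$. The function $\chi$ behaves as $\ln x$ plus a constant for long waves, and it removes waves shorter than $a$. The term $\Xi$, given in Appendix B, accounts for the constraints and the four lowest modes. Variances and third cumulants are evaluated at lowest order in $k_BT$, after smoothing the contour over a distance of order $a$.

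These prescriptions define the theory. They are at the same level as the calculations that give the isotropic exponent $7/3$. All results below are exact large-$R$ asymptotics of the term of first order in $k_BT$. We write

$$\theta=\frac{k_BT}{\gamma_0R^2},\qquad L=\ln\frac Ra,\qquad \kappa=\frac{\theta L}{4\pi}. \tag{6}$$

The largest effect of the sum in Eq. (5) is to add $-k_BT\,m/(8\pi a^2\sqrt D)$ to the surface tension. The same term arises for a planar interface, so it is already contained in any planar measurement. In the results, $\gamma_0h$ includes it.

### C. Corrected Wulff construction and nucleation free energy

Let $r_{1/2}(\boldsymbol\omega)$ be the surface whose points lie in the solid with probability one half. For a sharp interface this is the mid-level isocontour of the averaged phase field. As shown in Appendices C and D,

$$r_{1/2}=R\,r_W\big[1+\kappa\psi+O(\theta)\big],\qquad \psi=u/h, \tag{7}$$

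where $\psi$ is evaluated at the normal of the corresponding point of $W$. The function $u$ is the unique even solution of the linear equation

$$\boxed{\operatorname{tr}\!\big(A^{-1}A[u]\big)=-4\mathcal K.} \tag{8}$$

This is our main result. It contains neither $m$ nor any other microscopic detail, and rescaling $a$ affects only the remainder in Eq. (7).

To first order, a relative change in the radial function produces the same relative change in the distance to the tangent plane. The average nucleus is therefore the Wulff shape of $h+\kappa u$, and not of $h$. The reverse construction becomes

$$h(\mathbf n)=\frac1R\max_{\boldsymbol\omega}\big[r_{1/2}(\boldsymbol\omega)\,\boldsymbol\omega\cdot\mathbf n\big]-\kappa u(\mathbf n)+O(\theta). \tag{9}$$

The first term is the classical construction, which Ref. [4] expands about the sphere. At the order considered, $u$ can be computed from the uncorrected estimate of $h$.

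Equation (8) also has a mechanical interpretation. Let $k_1,k_2$ be the principal curvatures of the corrected shape, and let $\tilde\gamma_1,\tilde\gamma_2$ be the stiffnesses along the principal directions. Expanding $\sum_i\tilde\gamma_ik_i=(\gamma_0/R)\operatorname{tr}(A\,A[h+\kappa u]^{-1})$ gives

$$\tilde\gamma_1k_1+\tilde\gamma_2k_2=\frac{2\gamma_0}{R}+\frac{k_BT}{\pi R^3}\,\mathcal K(\mathbf n)\ln\frac Ra. \tag{10}$$

This is Herring's equation [16] with an additional, orientation-dependent pressure.

The second result concerns the free energy $\Delta G(R)$, which we define so that the number density of nuclei per unit $R$ is proportional to $e^{-\Delta G/k_BT}$. If $\mu$ is the driving force per unit volume, Appendix B gives

$$\Delta G(R)=-\frac{4\pi}{3}\mu R^3+4\pi\gamma_0R^2-b\,k_BT\ln\frac Ra+O(k_BT), \tag{11}$$

$$\boxed{b=\frac13+\frac1{2\pi}\int\mathcal H\,d\Omega.} \tag{12}$$

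The curvature of the classical barrier at the critical radius $R^*$ is $-8\pi\gamma_0$, independently of $\mu$. Integrating across the barrier thus gives a prefactor proportional to $R^{*b}$. For a sphere $b=7/3$, in agreement with Refs. [6,7]. Using $V$ as the size variable would shift the coefficient by a constant that does not depend on $h$.

## III. Analysis

### A. Choice of average and dividing surface

A trajectory can be averaged in several ways, and these differ at order $\kappa$. In addition to $r_{1/2}$ we consider three surfaces:

- $r_{\rm iso}$ is the isocontour of the averaged field that encloses the volume $V$.
- $r_{\rm av}=\langle r\rangle$ is the average of the instantaneous contours.
- $r_{\rm eq}=\langle r^3\rangle^{1/3}$ has zero excess volume along every ray separately.

The first two are sharp-interface versions of the averages used in Ref. [4]. The third follows from the averaged density and the bulk densities $\rho_s,\rho_l$ without any threshold:

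$$\frac{r_{\rm eq}^3(\boldsymbol\omega)}{3}=\int_0^\infty\frac{\langle\rho(r\boldsymbol\omega)\rangle-\rho_l}{\rho_s-\rho_l}\,r^2dr. \tag{13}$$

Appendix D shows that each surface obeys Eq. (7) with $\psi$ replaced by the function in Table I.

**Table I.** Logarithmic corrections to the four average surfaces. Here $\bar{\mathcal H}=\int\mathcal H\,d\Omega/\int d\Omega$, and $c$ is the constant in Eq. (15).

| Surface | Function in Eq. (7) | $c$ |
|---|---|---|
| $r_{1/2}$ | $\psi$ | $1$ |
| $r_{\rm iso}$ | $\psi+2\bar{\mathcal H}/w$ | $1/2$ |
| $r_{\rm av}$ | $\psi-\lvert\nabla\tau\rvert^2/w^2$ | $1$ |
| $r_{\rm eq}$ | $\psi+(2-\lvert\nabla\tau\rvert^2)/w^2$ | $0$ |

### B. When the classical results survive

A constant $\psi$ changes only the size of the nucleus. Appendix E shows that $\psi$ is constant if and only if $W$ is an ellipsoid. It also shows that

$$b\le 7/3, \tag{14}$$

with equality in exactly the same case. The only ellipsoid with cubic symmetry is the sphere. For every anisotropic cubic crystal that meets our assumptions, therefore, $r_{1/2}$ departs from the Wulff shape at relative order $R^{-2}\ln R$, and $b$ lies strictly below its isotropic value.

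### C. Spherical harmonic expansion

For weak anisotropy we write $h\propto1+\sum_{l>0}\eta_{lm}Y_{lm}$. To first order in the anisotropy, a classical reverse Wulff construction returns

$$\eta^{\rm app}_{lm}=\big[1-c\,(l-2)(l+3)\,\kappa\big]\eta_{lm}+O(\theta). \tag{15}$$

The usual averages thus underestimate the anisotropy, and the error grows with $l$. For $r_{\rm eq}$ the logarithmic error is only of second order in the anisotropy, so Eq. (13) removes the leading logarithmic bias without requiring a value for $a$.

The corresponding expansion of Eq. (12) is

$$b=\frac73-\frac1{64\pi}\sum_{l\ge3}\sum_m\frac{(l+3)!}{(l-3)!}\,|\eta_{lm}|^2+O(\eta^3). \tag{16}$$

Both expansions are derived in Appendix E.

## IV. Results

We first apply these formulae to the data published in Ref. [4]. The nuclei there contain about 3500 atoms, so that $R\approx10$, $k_BT=0.6185$ and $\gamma_0\approx0.36$ in reduced units. This gives $\kappa\approx1.4\times10^{-3}L$. For $L\approx2$ and $c=1$, Eq. (15) reduces the $l=4$, $6$ and $8$ coefficients by about 4%, 10% and 18%. These figures indicate only the scale of the effect, because at this size the $O(\theta)$ remainder may be comparable to the logarithm.

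The reported ratio of the (111) and (100) surface free energies is $0.951(3)$, which corresponds to an uncertainty of about 6% in the anisotropy. The correction to the dominant $l=4$ term is smaller than this, so the agreement with CNT found in Ref. [4] is consistent with our result. The correction should be easier to detect in smaller nuclei.

The cubic harmonics $X_4$, $X_6$ and $X_8$ of Ref. [4] have squared norms $12/7$, $8$ and $64/33$. In terms of their coefficients $G_l$, taken relative to that of $X_0=Y_{00}$, Eq. (16) reads

$$b\simeq\tfrac73-540\,G_4^2-30240\,G_6^2-40320\,G_8^2. \tag{17}$$

The published values $G_4=0.00971$, $G_6=-0.00031$ and $G_8=0.00002$ give $b\approx2.28$.

For stronger anisotropy the change in $b$ is unbounded. Consider the standard cubic model

$$h\propto1+e\Big(\sum_in_i^4-\frac35\Big),\qquad 0\le e<\frac5{18}. \tag{18}$$

Every member of this family has a smooth, strictly convex Wulff shape. Appendix E shows that $b\to-\infty$ as $e\to5/18$. By continuity, $b$ takes every value in $(-\infty,7/3]$. Here the limit of large $R$ is taken first, at each fixed $e$. The coefficient proposed as a fingerprint in Ref. [9] therefore varies continuously with the anisotropy, and it can change sign before any facet, edge or corner appears.

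## V. Conclusions

We have derived the logarithmic capillary-wave corrections to the shape and free energy of a nucleus with any smooth, centrosymmetric surface tension of positive stiffness. The affine Gaussian curvature of the Wulff shape determines the first, and its total affine mean curvature determines the second. Both coefficients can be computed from planar data alone.

These are results of continuum theory at first order in $k_BT$. We have not treated higher orders, facets or elastic strain, and we have not tested the formulae by simulation. Real interfaces also have Tolman and bending energies, whose direct contributions to the relative shape are of order $1/R$ and $1/R^2$. Such terms cannot imitate a logarithm, but the first can be larger, so they must be included in any fit to nuclei of different sizes.

## Appendix A: Expansion about the Wulff shape

We label points of the Wulff surface by $\mathbf n$ and set $\mathbf X^*=\mathbf n/h$. Subscripts on $\mathbf X$, $\mathbf X^*$ and scalars denote derivatives. Then $\mathbf X\cdot\mathbf X^*=1$ and $\mathbf X_i\cdot\mathbf X^*=\mathbf X\cdot\mathbf X^*_i=0$.

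Following Ref. [14], we use the metric $g_{ij}=\mathbf X_i\cdot\mathbf X^*_j=A_{ij}/h$. The symbols $\nabla$, $\operatorname{div}$ and $\Delta$, and all raised indices, refer to $g$. Its area element $d\mathrm{vol}$ is related to the other measures that we need by

$$d\mathrm{vol}=\frac{\sqrt D}{h}\,d\omega,\qquad d\Omega=w\,d\mathrm{vol},\qquad d\nu\equiv hD\,d\omega=w^2d\mathrm{vol}. \tag{A1}$$

Here $d\nu/3$ is the volume of the cone over a surface element. Hence $\int d\nu=4\pi$ and $\det(\mathbf X,\mathbf X_1,\mathbf X_2)=w^2\sqrt g$.

Extend $h$ to a function that is homogeneous of degree one. At $\mathbf X^*$ it equals one, its gradient is $\mathbf X$, and $h''(\mathbf X^*_i,\mathbf X^*_j)=g_{ij}$. Define the symmetric tensor $C_{ijk}=h'''(\mathbf X^*_i,\mathbf X^*_j,\mathbf X^*_k)$.

Differentiating $g_{ij}=h''(\mathbf X^*_i,\mathbf X^*_j)$ covariantly and permuting the indices gives $\nabla_i\nabla_j\mathbf X^*\cdot\mathbf X_k=-C_{ijk}/2$. The derivatives of $\mathbf X_i\cdot\mathbf X_j^*$, $\mathbf X_i\cdot\mathbf X^*$ and $\det(\mathbf X,\mathbf X_1,\mathbf X_2)$ then give

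$$\nabla_i\nabla_j\mathbf X=\tfrac12C_{ij}{}^k\mathbf X_k-g_{ij}\mathbf X,\qquad C^i{}_{ik}=4\tau_k. \tag{A2}$$

We write a nearby surface as $R(1+3s)^{1/3}\mathbf X$, so that $v$ depends linearly on $s$. Its vector area element is

$$R^2(1+3s)^{2/3}\Big(\mathbf X^*-\frac{s^j\mathbf X^*_j}{1+3s}\Big)d\nu,$$

because this vector is orthogonal to both tangents and gives the correct cone volume. Inserting it into $h$ and expanding yields

$$\frac{F}{\gamma_0R^2}=4\pi+2\int s\,d\nu+\tfrac12Q(s)+F_3(s)+O(s^4), \tag{A3}$$

$$Q(s)=\int\big(|\nabla s|^2-2s^2\big)d\nu,\qquad F_3(s)=\int\Big(\tfrac43s^3-2s|\nabla s|^2-\tfrac16C^{ijk}s_is_js_k\Big)d\nu. \tag{A4}$$

The operator of $Q$ is $-(\mathcal L+2)$, where $\mathcal Ls=w^{-2}\operatorname{div}(w^2\nabla s)$. Since $DA^{-1}$ is divergence free on the unit sphere,

$$(\mathcal L+2)s=\operatorname{tr}\!\big(A^{-1}A[hs]\big). \tag{A5}$$

Hilbert's theorem [13,14] states that the two lowest eigenvalues of $-\mathcal L$ are $0$ and $2$. Their eigenspaces are spanned by the constants and by the three components of $\mathbf X^*$, respectively. For any $m$, the spectrum at $W$ therefore satisfies $\lambda_0<0=\lambda_1=\lambda_2=\lambda_3<\lambda_4$. The zero modes are odd, so Eq. (8) has exactly one even solution.

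We also need the affine normal $\mathbf Y=q\mathbf n+\nabla_0q$. It satisfies $\mathbf Y_i=S_i{}^j\mathbf X_j$ with $S=A^{-1}A[q]$. Differentiating $\mathbf X^*\cdot\mathbf Y=1/w$ shows that $\mathbf Y=(\mathbf X-\tau^j\mathbf X_j)/w$. A further derivative and Eq. (A2) give

$$B_{ij}\equiv wS_{ij}=g_{ij}+\tau_i\tau_j-\nabla_i\nabla_j\tau-\tfrac12C_{ijk}\tau^k, \tag{A6}$$

$$\operatorname{tr}B=2-\Delta\tau-|\nabla\tau|^2=2w\mathcal H,\qquad \det B=w^2\mathcal K. \tag{A7}$$

Finally, set $Z=(\operatorname{tr}B)\nabla\tau-B\nabla\tau$ and $\alpha_i=\det(\mathbf X,\mathbf Y,\mathbf Y_i)$. Substituting $\mathbf X=w\mathbf Y+\tau^j\mathbf X_j$ gives $\alpha_1=\sqrt g\,Z^2$ and $\alpha_2=-\sqrt g\,Z^1$. Differentiating the determinant directly gives $\partial_1\alpha_2-\partial_2\alpha_1=\sqrt g\,(2\det B-\operatorname{tr}B)$. We thus obtain the local form of an affine Minkowski identity,

$$\operatorname{div}Z=\operatorname{tr}B-2\det B. \tag{A8}$$

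## Appendix B: Evaluating the one-loop free energy

We first explain Eq. (5) for a finite number of modes. Let $H$ and $M$ be the matrices of the Hessian and the norm, and let $\Phi$ denote the four linear functionals in Eq. (4). On the constraint surface the weight is $j\sqrt{\det M}\,e^{-F/k_BT}$. The factor

$$j=\det\int\tfrac12r^2(I-\boldsymbol\omega\boldsymbol\omega^T)\,d\omega$$

is the Jacobian of the centring condition with respect to translations. By Laplace's method, the mean and the free energy are obtained to first order by minimizing

$$F+\tfrac12k_BT\ln\!\big[\det(M^{-1}H)\det(\Phi H^{-1}\Phi^T)\big]-k_BT\ln j.$$

Choose an orthonormal basis for the four lowest modes. Let $\Lambda$ and $E$ be the matrices of $H$ and $\Phi$ in this basis, and write $\Phi H^{-1}\Phi^T=E\Lambda^{-1}E^T+N$. Separating these modes and replacing $\ln\lambda_j$ by $\chi(a^2\lambda_j)$ for the others gives Eq. (5), with

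$$\Xi=\tfrac12\ln\!\big[(\det E)^2\det(I+\Lambda E^{-1}NE^{-T})\big]-\ln j. \tag{B1}$$

This term needs no cutoff, because $\Phi$ consists of integrals against smooth functions.

It is also smooth near $W$. At $W$, parity makes $E$ block diagonal. Its volume block is nonzero because the lowest mode has one sign, and its translation block is invertible because $j>0$. The last determinant in the brackets equals $(\lambda_0/E_{00}^2)\,\Phi_0H^{-1}\Phi_0^T$. This is positive, since $\lambda_0<0$ and the solution of $-(\mathcal L+2)s=1$ is $s=-1/2$.

Under a dilation by $R$, we have $E\propto R$ and $j\propto R^6$, while the last determinant is unchanged. Hence $\Xi$ changes by $-2\ln R$.

We now evaluate the sum for a surface $R\Sigma$ with $\Sigma$ close to $W$. The Hessian on $\Sigma$ has the form $\int(P^{ij}s_is_j-Us^2)\,d^2x$. Set $\tilde\tau=\frac14\ln\det P$ and $z=e^{\tilde\tau}s$. Choose the metric $\tilde g$ whose inverse is proportional to $P$ and for which the norm is $\int z^2d\widetilde{\mathrm{vol}}$. The eigenvalue problem is then that of $T=-\tilde\Delta-\tilde U$, where

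$$\tilde U\,d\widetilde{\mathrm{vol}}=Ue^{-2\tilde\tau}d^2x-\big(\tilde\Delta\tilde\tau+|\tilde\nabla\tilde\tau|^2\big)d\widetilde{\mathrm{vol}}.$$

On a closed surface with Gaussian curvature $\tilde K$, the heat-trace expansion [17] is

$$\operatorname{Tr}e^{-tT}=\frac1{4\pi}\int\Big(\frac1t+\tilde U+\frac{\tilde K}3\Big)d\widetilde{\mathrm{vol}}+O(t).$$

The underlying expansion of the heat kernel may be differentiated with respect to position and to smooth parameters.

In terms of the normal displacement, the gradient part of the Hessian is $\int A^{ij}\zeta_i\zeta_j\,dS$ in an orthonormal Euclidean frame. It follows that $d\widetilde{\mathrm{vol}}=m\,dS/\sqrt D$. By the Gauss–Bonnet theorem, the constant term in the heat trace is

$$b[\Sigma]=\frac13+\frac1{4\pi}\int\frac{U-P^{ij}\tilde\tau_i\tilde\tau_j}{\sqrt{\det P}}\,d^2x, \tag{B2}$$

which does not contain $m$.

With $\epsilon=a/R$, the sum in Eq. (5) equals $-\int_{\epsilon^2}^\infty\operatorname{Tr}'e^{-tT}\,dt/t$, where the prime omits the four lowest modes. The range $t>1$ gives a bounded contribution. For $t<1$ the omitted modes contribute $4+O(t)$ to the trace. Including the scaling of $\Xi$, we find

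$$\Gamma[R\Sigma]=R^2\int_\Sigma\Big(\gamma_0h-\frac{k_BT\,m}{8\pi a^2\sqrt D}\Big)dS-k_BT\big(b[\Sigma]-2\big)L+O(k_BT). \tag{B3}$$

The shift in the surface tension equals $\frac12k_BT\int\chi(a^2A^{ij}k_ik_j/m)\,d^2k/(2\pi)^2$, which is its value for a planar interface.

Equation (B3) may also be varied term by term. The variation of the sum is $\int_{\epsilon^2}^\infty\operatorname{Tr}'(\delta T\,e^{-tT})\,dt$, and $\delta T$ is a second-order differential operator. For small $t$, the density of the integrand therefore has terms in $t^{-2}$ and $t^{-1}$, and a remainder that is bounded together with its spatial derivatives. The identity $\operatorname{Tr}(\delta T\,e^{-tT})=-t^{-1}\delta\operatorname{Tr}e^{-tT}$ identifies the two singular terms with the variations of those displayed in Eq. (B3).

At $W$ we have $P^{ij}=w^2\sqrt g\,g^{ij}$, $U=2w^2\sqrt g$ and $\tilde\tau=\tau$, so

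$$b\equiv b[W]=\frac13+\frac1{4\pi}\int\big(2-|\nabla\tau|^2\big)d\mathrm{vol}. \tag{B4}$$

Equations (A1) and (A7) turn this into Eq. (12). Equation (B3) refers to a density per unit $V$, and multiplying that density by $dV/dR=4\pi R^2$ gives Eq. (11).

## Appendix C: The mean volume along each ray

To minimize Eq. (B3) we need the first variation of $b[\Sigma]$. Take the Hessian of Eq. (A3) at $s=\phi$, and integrate the term $-8s\,\nabla\phi\cdot\nabla s$ by parts. To first order in $\phi$,

$$P^{ij}=w^2\sqrt g\,\big[(1-4\phi)g^{ij}-C^{ijk}\phi_k\big],\qquad U=w^2\sqrt g\,\big[2-8\phi-4\mathcal L\phi\big].$$

Using Eq. (A2) and $\mathcal L\phi=\Delta\phi+2\nabla\tau\cdot\nabla\phi$, we obtain

$$\begin{aligned}
\delta\tilde\tau&=-2\phi-\nabla\tau\cdot\nabla\phi,\\
\delta\big(P^{ij}/\sqrt{\det P}\big)&=\sqrt g\,\big(2g^{ij}\,\nabla\tau\cdot\nabla\phi-C^{ijk}\phi_k\big),\\
\delta\big(U/\sqrt{\det P}\big)&=-4\sqrt g\,\big(\Delta\phi+\nabla\tau\cdot\nabla\phi\big).
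\end{aligned}$$

The variation of $\tilde\tau$ contributes $2\int\delta\tilde\tau\,\Delta\tau\,d\mathrm{vol}$ to the integral in Eq. (B2). The terms $\Delta\phi$ and $\nabla\tau\cdot\nabla\phi+\phi\Delta\tau$ integrate to zero, leaving

$$\delta b=\frac1{4\pi}\int J\cdot\nabla\phi\,d\mathrm{vol},\qquad J_k=C_{ijk}\tau^i\tau^j-2\big(\Delta\tau+|\nabla\tau|^2\big)\tau_k. \tag{C1}$$

The first term of Eq. (B3) is minimized by the Wulff shape of the planar surface tension, and we measure $s$ from this shape. By inversion symmetry $\langle s\rangle$ is even, so only the volume constraint is active. Stationarity gives $\langle s\rangle=\kappa\sigma+O(\theta)$, where $\int\sigma\,d\nu=0$ and

$$Q(\sigma,\phi)=\int J\cdot\nabla\phi\,d\mathrm{vol}$$

for every volume-preserving $\phi$. Both sides also vanish for constant $\phi$. Therefore

$$w^2(\mathcal L+2)\sigma=\operatorname{div}J. \tag{C2}$$

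## Appendix D: Fluctuations and the four average surfaces

Fix a point of the surface, and take isothermal coordinates $y$ centred there with $g_{ij}(0)=\delta_{ij}$. The smoothed contour is $s_\epsilon=\int k_\epsilon s\,d^2y$, where $k_\epsilon(y)=\epsilon^{-2}k(y/\epsilon)$. The kernel $k$ is smooth, even and compactly supported, and has unit integral. Because $k$ is even, smoothing changes the mean by only $O(\theta)$, even when the part of order $\theta/\epsilon^2$ is included.

Let $\theta G$ be the covariance of the constrained Gaussian fluctuations. The function $wG(\cdot,y')$ solves a Schrödinger equation with a smooth potential. Its source is a point charge $1/w(y')$, plus smooth terms from the constraints. By elliptic regularity,

$$w(y)w(y')G(y,y')=-\frac1{2\pi}\ln|y-y'|+G_{\rm reg}(y,y'),$$

where $G_{\rm reg}$ and its $y$-gradient are bounded.

Define $G_\epsilon(y)=\int G(y,y')k_\epsilon(y')\,d^2y'$ and $\ell=-(2\pi)^{-1}k_\epsilon*\ln|y|$. With $w$ and $\nabla\tau$ now evaluated at the origin,

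$$G_\epsilon=w^{-2}\ell+O(1),\qquad \partial_iG_\epsilon=w^{-2}(\ell_i-\ell\tau_i)+O(1). \tag{D1}$$

The function $\ell$ is even and equals $-(2\pi)^{-1}\ln(|y|+\epsilon)+O(1)$. Its gradient is $O(1/(|y|+\epsilon))$ everywhere, and equals $-y_i/(2\pi|y|^2)+O(\epsilon/|y|^2)$ outside a disc of radius $O(\epsilon)$. The variance of $s_\epsilon$ is thus

$$c_2=\frac{\theta L}{2\pi w^2}+O(\theta)=\frac{2\kappa}{w^2}+O(\theta). \tag{D2}$$

By Wick's theorem, the leading third cumulant is $c_3=-6\theta^2F_3(G_\epsilon)$. We insert Eq. (D1) into Eq. (A4) and freeze the coefficients at the origin. The term $C^{ijk}\ell_i\ell_j\ell_k$ is odd and integrates to zero over a disc. Every other term either contains $\ell\,\ell_i\ell_j$ or is bounded by a constant times $(|y|+\epsilon)^{-2}$, whose integral is $O(L)$. Since

$$\int\ell\,\ell_i\ell_j\,d^2y=\frac{\delta_{ij}L^2}{16\pi^2}+O(L),$$

we obtain

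$$F_3(G_\epsilon)=\frac{L^2}{16\pi^2w^4}\Big(-4+\tfrac12C^i{}_{ik}\tau^k\Big)+O(L)=-\frac{fL^2}{8\pi^2w^4}+O(L),$$

where $f=2-|\nabla\tau|^2$. It follows that

$$\frac{c_3}{6c_2}=\frac{\kappa f}{w^2}+O(\theta). \tag{D3}$$

To first order in $k_BT$, the quantile of $s_\epsilon$ with normal score $\xi$ is given by the Cornish–Fisher formula [18],

$$\langle s\rangle+\xi\sqrt{c_2}+(\xi^2-1)\frac{c_3}{6c_2}. \tag{D4}$$

The surface $r_{1/2}$ corresponds to $\xi=0$, so Eq. (7) holds with $\psi=\sigma-f/w^2$. Equation (C2) then gives

$$w^2(\mathcal L+2)\psi=\operatorname{div}\big(J-\nabla f+2f\nabla\tau\big)-2f.$$

Substituting Eq. (A6) into the definition of $Z$ shows that $J-\nabla f+2f\nabla\tau=2Z+2\nabla\tau$. Using Eqs. (A8) and (A7),

$$w^2(\mathcal L+2)\psi=2\operatorname{tr}B-4\det B+2\Delta\tau-2f=-4w^2\mathcal K.$$

Together with Eq. (A5), this proves Eq. (8).

The other rows of Table I follow quickly. The function for $r_{\rm eq}$ is $\sigma$ itself. For $r_{\rm av}$, we expand $(1+3s)^{1/3}=1+s-s^2+\dots$ and use Eq. (D2), which gives $\sigma-2/w^2$.

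For $r_{\rm iso}$, the score $\xi$ is a constant of order $\sqrt\kappa$, so Eq. (D4) adds a multiple of $1/w$ to $\psi$. The enclosed volume fixes this multiple. Since $\int\psi\,d\nu=-\int f\,d\mathrm{vol}=-2\int\mathcal H\,d\Omega$ and $d\nu/w=d\Omega$, it equals $2\bar{\mathcal H}$.

## Appendix E: Ellipsoids, weak anisotropy and strong anisotropy

*Undistorted shapes.* If $\psi$ is constant, Eq. (8) shows that $\mathcal K$ is constant. At a minimum of $q$ the tensor $A[q]$ is positive definite, so $\mathcal K>0$. Its determinant then never vanishes, and $A[q]$ is positive definite everywhere. Thus $q$ is the support function of a convex body with $\det A[q]=\det A[\sqrt{\mathcal K}\,h]$.

Minkowski's theorem states that the Gaussian curvature, as a function of the normal, determines a convex body up to translation [19]. Since $q$ and $h$ are even, $q=\sqrt{\mathcal K}\,h$. Hence $w$ is constant and $\mathbf Y$ is parallel to $\mathbf X$. By Blaschke's theorem, a closed convex surface whose affine normals meet at one point is an ellipsoid [11,12]. Conversely, a centred ellipsoid has constant $w$, so that $\mathcal K=w^{-2}$ and $\psi=-2w^{-2}$.

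*Upper bound on $b$.* The inequality $\int\mathcal H\,d\Omega\le4\pi$ is known in affine geometry, but we need a version with a remainder. The Blaschke–Santaló inequality [19] states that $\int hD\,d\omega\int h^{-3}d\omega\le(4\pi)^2$ for a centrally symmetric convex body, with equality exactly for ellipsoids. The Cauchy–Schwarz inequality therefore gives $\int d\mathrm{vol}\le4\pi$. By Eq. (B4),

$$b\le\frac73-\frac1{4\pi}\int\sqrt D\;\nabla_0\tau\cdot A^{-1}\nabla_0\tau\,d\omega. \tag{E1}$$

The value $7/3$ thus requires an ellipsoid. For an ellipsoid $\tau$ is constant and both inequalities are equalities. This proves Eq. (14).

*Weak anisotropy.* For $h=1+\eta$, we have $D=1+(\Delta_0+2)\eta+\det A[\eta]$ and $\tau=\frac14(\Delta_0+6)\eta+O(\eta^2)$. Equation (C1) shows that $J$, and hence $\sigma$, is $O(\eta^2)$. Apart from constants, the functions in Table I therefore reduce to $4c\tau=c(\Delta_0+6)\eta$. This gives Eq. (15).

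Bochner's formula gives $\int\det A[\eta]\,d\omega=\frac12\int\eta(\Delta_0+2)\eta\,d\omega$. Writing $p=l(l+1)$ and expanding to second order, we find

$$\int d\mathrm{vol}=4\pi-\frac18\sum p(p-6)|\eta_{lm}|^2,\qquad \int|\nabla\tau|^2d\mathrm{vol}=\frac1{16}\sum p(p-6)^2|\eta_{lm}|^2.$$

Equation (B4) becomes $b=\frac73-\frac1{64\pi}\sum p(p-2)(p-6)|\eta_{lm}|^2$, which is Eq. (16).

*Strong anisotropy.* Equation (B4) is unchanged when $h$ is multiplied by a constant, so we may ignore the normalization in Eq. (18). Differentiating along the great circle with unit tangent $\mathbf t$ gives

$$A(\mathbf t,\mathbf t)=\delta+3e\Big(4\sum_in_i^2t_i^2+1-\sum_in_i^4\Big),\qquad \delta=1-\frac{18e}5.$$

Thus $A$ is positive definite for $0\le e<5/18$.

At a small angle $\vartheta$ from a cube axis, the bracket lies between two positive multiples of $\vartheta^2$. As $\delta\to0$, the tensor $\sqrt D\,A^{-1}$ therefore remains uniformly positive near the axis, and $\tau=\frac12\ln(\delta+\vartheta^2)+O(1)$. Along each meridian, $\tau$ changes by $\frac12\ln(1/\delta)+O(1)$ between $\vartheta=\sqrt\delta$ and a fixed small angle. On this interval,

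$$\int\tau_\vartheta^2\,\vartheta\,d\vartheta\ge\frac{\big(\int\tau_\vartheta\,d\vartheta\big)^2}{\int d\vartheta/\vartheta}=\tfrac12\ln\frac1\delta+O(1).$$

The integral in Eq. (E1) diverges, and so $b\to-\infty$.

## Appendix F: A check using a displaced sphere

The calculation of $J$ did not use the evenness of $h$. It can therefore be tested on $h=1+\mathbf d\cdot\mathbf n$, which describes an isotropic unit droplet viewed from a displaced origin.

About its true centre, this droplet has radius $1+\zeta$. At logarithmic order $\langle\zeta^2\rangle=2\kappa$, and the volume constraint gives $\langle\zeta\rangle=-2\kappa$. A ray that passes at distance $\beta$ from the centre meets the surface at $r=\mathbf d\cdot\boldsymbol\omega+\sqrt{(1+\zeta)^2-\beta^2}$. Averaging $r^3$ gives

$$\sigma=-\frac1h+\frac{x}{h^3},\qquad x=1-|\mathbf d|^2.$$

For this droplet $w=h$, $g=I/h$ and $J=(|\nabla\tau|^2-2\Delta\tau)\nabla\tau$. We also have $\Delta_0h=2-2h$ and $|\nabla_0h|^2=2h-h^2-x$. Both sides of Eq. (C2) then equal

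$$-2h^2+\frac{8x}{h}-\frac{6x^2}{h^2}.$$

This elementary calculation agrees with the heat-kernel result for every $|\mathbf d|<1$.
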